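\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\w}{\omega}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Interaction corrections beyond the Born approximation:
magneto-conductivity in a parallel field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the interaction correction to the conductivity of a
two-dimensional Fermi liquid in a parallel magnetic field for impurities of
arbitrary strength. The result holds for any scattering phase shifts, any
Landau function, and any ratios of temperature, Zeeman energy and scattering
rate. Beyond the Born approximation the correction is not determined by the
scattering rates. For point impurities with phase shift $\delta$, the term
linear in temperature and the entire ballistic magneto-conductivity are
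multiplied by $\cos^2\delta$. At $\delta=\pi/2$ they give way to logarithmic
laws with new coefficients. For general impurities we find the ballistic
slope in closed form, also in the polarized liquid. The phase shifts can
reverse its sign.
\end{abstract}
\maketitle

{\em Introduction} -- Zala, Narozhny and Aleiner \cite{zna1,zna2} found the
interaction correction to the conductivity of a two-dimensional electron gas
for any relation between the temperature $T$, the Zeeman energy $E_z\ll E_F$
and the elastic rate $1/\tau$. Their theory connects the diffusive
logarithm \cite{aa} with the linear ballistic dependence \cite{gd}. It
describes the disorder by $\tau$ alone and the spin-exchange interaction by
one constant $F_0^\sigma$. For the fully polarized gas it predicts the
universal slope $\partial\sigma/\partial T=e^2\tau/\pi$ (we set $\hbar=1$).
The impurities are treated in the Born approximation, which is often
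unjustified. For example, the Friedel sum rule requires the phase shifts of a
singly charged center in a spin-degenerate band to add up to $\pm\pi/2$.

Later work extended the theory to Gaussian disorder of any range \cite{gm},
to a kinetic equation with angle-dependent scattering and
interaction \cite{ca}, and to two valleys \cite{vit,kli}. In all of these
theories the disorder enters through the differential scattering rate, and the
ballistic slope is proportional to the rate of backscattering (see
Refs.~\cite{recent} for recent accounts). Strong scatterers have been studied in
special settings: a single hard disk dressed by Friedel
oscillations \cite{disk}, classical antidots \cite{antidot}, and wires and
point contacts \cite{ygm}. In the last case the correction is known to vanish
at both zero and full reflection.

Here we solve the problem of Ref.~\cite{zna2} for arbitrary phase shifts and an
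arbitrary Landau function. The general result is
Eqs.~(\ref{main}) and (\ref{Gamma}). It is evaluated for point impurities in
Eqs.~(\ref{mix})--(\ref{logH}), and for general impurities in
Eqs.~(\ref{Phi})--(\ref{pol}). Two samples with identical differential
scattering rates and Landau parameters turn out to have different
corrections. The result therefore cannot be obtained by inserting exact cross
sections into the earlier formulas.

\medskip
{\em Method} -- Consider an isotropic Fermi liquid with Fermi velocity $v$ and
density of states $\nu$ per spin. Angular brackets denote the average over the
direction ${\bf n}=(\cos\theta,\sin\theta)$, and $\tr$ is the trace of an
operator acting on functions of $\theta$. The Landau function is such an
operator. Its eigenvalues on $e^{il\theta}$ are $F_l^\rho$ in the singlet
channel and $F_l^\sigma$ in the triplet channels $L_z=0,\pm1$, with $1+F_l>0$.
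We write
\begin{equation}
A=\frac{F}{1+F},\qquad A(\pi)=\sum_{l=-\infty}^{\infty}(-1)^lA_l,\qquad
E_z^*=\frac{E_z}{1+F_0^\sigma}.
\end{equation}
The long-range Coulomb interaction corresponds to $A_0^\rho=1$.

The impurities are non-magnetic, circularly symmetric and randomly placed,
with density $n_i$. Each has the quasiparticle scattering matrix
$Se^{im\theta}=e^{2i\delta_m}e^{im\theta}$, with $\delta_{-m}=\delta_m$. We take
finitely many $\delta_m$ and $F_l$ to be non-zero, but do not assume that they
are small. For a function $f(\theta)$, regarded as a multiplication operator,
let $f_S=S^{-1}fS$. The elastic collision operator $\hat\gamma$ and its
eigenvalues are given by
\begin{equation}
\av{\bar f\hat\gamma f}=\lambda\tr(\bar ff-\bar f_Sf),\qquad
\gamma_l=2\lambda\sum_m\sin^2(\delta_m-\delta_{m+l}),\qquad
\lambda=\frac{n_i}{2\pi\nu}.
\label{coll}
\end{equation}
Here and below a bar marks an independent function, not complex conjugation.
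The transport rate is $1/\tau=\gamma_1$, and $\ell=v\tau$. In every angular trace
that contains $S$, the terms without $S-1$ cancel. The remainder has finite rank,
so cyclic permutations are allowed.

We work to leading order in $1/k_F\ell$, $T/E_F$ and $E_z/E_F$, and omit the
Cooper channel, as in Refs.~\cite{zna1,zna2}. We assume that the phase shifts
vary with energy only on the scale $E_F$. The interaction is then decoupled by a
smooth Gaussian field $\varphi({\bf n},{\bf r},t)$, which is a matrix in spin.
The motion of electrons in this field is described by the quasiclassical
Green's function $g$ with the $t$-matrix self-energy \cite{sr}. We use the
Riccati parametrization \cite{ric}
\begin{equation}
g=1-2{\cal N},\qquad
{\cal N}=\begin{pmatrix}-a\\1\end{pmatrix}(1+\bar aa)^{-1}
\begin{pmatrix}-\bar a&1\end{pmatrix},
\end{equation}
where the blocks refer to positive and negative Matsubara frequencies
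$\epsilon$.

An impurity with reaction matrix ${\cal K}$, defined by
$S=(1-i{\cal K})/(1+i{\cal K})$, adds $-\ln\det(1+i{\cal K}g)$ to the
action \cite{sr}. Since $1+i{\cal K}g=(1+i{\cal K})[1+(S-1){\cal N}]$, this
determinant is proportional to $\det(1+\bar a_Sa)/\det(1+\bar aa)$. The
averaged electron action is therefore the stationary value of
\begin{align}
W=2\pi\nu\int d^2r\,\Big\{&\big\langle\Tr(1+\bar aa)^{-1}
\big(\bar a{\cal L}a+\bar a[\hat h,a]-\bar a\hat h-\hat ha\big)\big\rangle
\nonumber\\
&+\lambda\Tr\tr\big[\ln(1+\bar aa)-\ln(1+\bar a_Sa)\big]\Big\},
\label{W}
\end{align}
plus the usual static compressibility term, which is quadratic in $\varphi$.
Here $\Tr$ runs over frequency and spin,
$\hat h=i(\varphi-ev\,{\bf n}\cdot{\bf A})$ includes the vector potential
${\bf A}$, and
${\cal L}a=v{\bf n}\cdot\nabla a+[\epsilon+iE_z^*\sigma_z/2,a]$. The first line
generates the collisionless Eilenberger equation, and the second line adds
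the $t$-matrix self-energy.

The conductivity correction comes from the terms of second order in both
$\varphi$ and ${\bf A}$. Denote the components of $i\varphi$ at
$\pm(\w,{\bf q},L_z)$ by $h,\bar h$, and those of
$-iev\,{\bf n}\cdot{\bf A}$ at frequencies $\pm\Omega$ by $\alpha,\bar\alpha$,
with $\w,\Omega>0$. Introduce the classical propagator
\begin{equation}
D=(z+iv{\bf q}\cdot{\bf n}+\hat\gamma)^{-1},\qquad z=\w+iL_zE_z^*,
\end{equation}
whose kernel is symmetric. To first order, the elements of $a$ depend only on
the frequency difference. They equal $K=Dh$ at difference $\w$ and
$\psi=\alpha/(\Omega+1/\tau)$ at difference $\Omega$. The same holds for barred
quantities. The polarization operator is then $\nu(1-\w D)$, and the
correlator of $h$ and $\bar h$ (for unit area) is $(T/\nu)U$, where
\begin{equation}
U=(F^{-1}+1-\w D)^{-1}=(1-\w AD)^{-1}A .
\end{equation}

There are three contributions of fourth order. To write them, let $D'$ be $D$
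at frequency $\w+\Omega$, and put
\begin{equation}
N=\frac{\min(\w,\Omega)}{2\pi T},\qquad Y=\psi K,\qquad
V=\psi\,\hat\gamma K+K\hat\gamma\psi-\hat\gamma Y .
\end{equation}
The first-order equations imply
\begin{equation}
J\equiv\alpha K+h\psi=D'^{-1}Y+V .
\label{J}
\end{equation}

(i) The commutator in Eq.~(\ref{W}) is a source for the second-order part of
$a$. Its mixed component at frequency difference $|\w-\Omega|$ vanishes,
because $\alpha$ and $\psi$ are spin scalars and the two terms of the commutator
coincide. Its element $(\epsilon,\epsilon-\w-\Omega)$, with
$0<\epsilon<\w+\Omega$, is $\chi J$, where
$\chi=\Theta(\epsilon-\w)+\Theta(\epsilon-\Omega)-1$. The source for $\bar a$ is
$\chi\bar J$. Since $\sum_\epsilon\chi=0$, there is no vertex of order
$\varphi^2{\bf A}$. Since $\sum_\epsilon\chi^2=2N$, eliminating the second-order
amplitudes adds to $W/2\pi\nu$ the term
\[
-2N\av{\bar JD'J}=-2N\av{\bar JY+\bar YV+\bar VD'V}.
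\]

(ii) Using ${\cal L}a-\hat h=-\hat\gamma a$ in the off-diagonal block, the
quartic part of the first line of Eq.~(\ref{W}) becomes
$\av{\Tr\bar aa(\bar a\hat\gamma a+\hat ha)}$. There are four ways to assign
$\w$ and $\Omega$ to the factors. In each of them the sign of the fermion
frequency must alternate around the loop, which leaves $N$ values of $\epsilon$.
The result is
\[
2N\av{\bar Y\hat\gamma Y+\bar YV+\bar JY}.
\]

(iii) By the same counting, the second line of Eq.~(\ref{W}) gives
\[
N\lambda\tr\big(\bar\psi_S\psi\bar K_SK+\bar\psi_SK\bar K_S\psi-2\bar YY\big).
\]

We add the three terms and express $\av{\bar Y\hat\gamma Y}$ through
Eq.~(\ref{coll}). Using $[\psi,K]=[\bar\psi_S,\bar K_S]=0$, we obtain
\begin{equation}
W_4=2\pi\nu N\Big\{\lambda\tr\big([\bar\psi_S,\psi]\,[\bar K_S,K]\big)
-2\av{\bar VD'V}\Big\}.
\label{W4}
\end{equation}
The second term depends only on the scattering rates. The first is the Hikami
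box of a single impurity. It contains four scattering matrices and is the source
of all the new effects.

Next we average Eq.~(\ref{W4}) over $h$ and over the two directions of
${\bf A}$, and equate the sum over $\w$, ${\bf q}$ and spin channels to
$\Omega\,\delta\sigma\,{\bf A}_\Omega\cdot{\bf A}_{-\Omega}/T$. This gives
$\delta\sigma=e^2(T/\Omega)\sum_{\w>0}\min(\w,\Omega)X(\w)$, with a kernel $X$ that
is analytic in $\Omega$. The sum equals $\sum_{\w>0}\w[X(\w)-X(\w+\Omega)]$, and
in this form it can be continued to $\Omega\to0$. The dc correction is
\begin{subequations}
\label{main}
\begin{gather}
\delta\sigma=-e^2T\sum_{\rm channels}\ \sum_{\w=2\pi Tn>0}
\w\,\frac{\partial X}{\partial\w},\qquad
X=\ell^2\int\frac{d^2q}{(2\pi)^2}\tr\big(MDUD\big),
\\
M=\Gamma+\sum_{j=x,y}V_j^{\rm T}DV_j,\qquad
V_j=\frac{n_j}{\tau}+[n_j,\hat\gamma],
\end{gather}
\end{subequations}
where
$\av{\bar K\Gamma K}=-\frac{\lambda}{2}\sum_j\tr([n_{jS},n_j][\bar K_S,K])$.
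Equivalently, each channel contributes
$(e^2/4\pi)\int dw\,\partial_w[w\coth(w/2T)]\,{\rm Im}X(-iw+0)$.

To find $\Gamma$, let $R=e^{i\theta}$. The commutator $[R_S^{-l},R^l]$ is
diagonal in $m$, with elements
$e^{2i(\delta_{m+l}-\delta_m)}-e^{2i(\delta_m-\delta_{m-l})}$. The cases $l=\pm1$
show that $\lambda\sum_j[n_{jS},n_j]$ is diagonal with elements $-i\eta_m/2$,
where $\eta_m=\partial\gamma_1/\partial\delta_m$. Hence $\Gamma$ is diagonal in
angular harmonics. Using the symmetry $m\to-m$ we find
\begin{equation}
\Gamma_l=\frac12\sum_m\eta_m\sin2(\delta_m-\delta_{m+l}),\qquad
\eta_m=2\lambda\big[\sin2(\delta_m-\delta_{m+1})+\sin2(\delta_m-\delta_{m-1})\big].
\label{Gamma}
\end{equation}
For a mixture of impurity species one adds their $\hat\gamma$ and their
$\Gamma$.

The operator $M$ annihilates constants from both sides, as gauge invariance
requires. This keeps the integrand bounded at $q\to0$ even for $A_0=1$. At large
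$q$ the integral for $X$ diverges logarithmically, but $\partial X/\partial\w$ is
finite. The frequency sum is cut off smoothly at $\w\sim E_F$, so that
$T\sum_{\w>0}1={\rm const}-T/2$. The sum for the magneto-conductivity
$\Delta\sigma=\sigma(H,T)-\sigma(0,T)$ converges without a cutoff.

\medskip
{\em Results} -- We begin with the model of Ref.~\cite{zna2}, in which only the
harmonic $A_0\equiv A$ is kept, and let the point impurities have any phase shift
$\delta_0=\delta$. Equations (\ref{coll}) and (\ref{Gamma}) give
\begin{equation}
\gamma_{l\ne0}=\frac1\tau=4\lambda\sin^2\delta,\qquad \Gamma_0=0,\qquad
\Gamma_{\pm1}=\frac{3\cos^2\delta}{\tau},\qquad
\Gamma_{|l|\ge2}=\frac{2\cos^2\delta}{\tau}.
\label{swave}
\end{equation}
Put $p=vq$, $\zeta=z+1/\tau$, $C=\sqrt{\zeta^2+p^2}$, $\kappa=C/(C-1/\tau)$ and
$d=(\zeta+ip\cos\theta)^{-1}$. Then $Df=df+(\kappa/\tau)d\av{df}$. For $h=1$ we have
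$K=\kappa d$ and $V_jK=\kappa u_j/\tau$, where $u_j=n_j(d-1/C)+\av{n_jd}$. All the
required averages follow from $\av d=1/C$ and
$\av{d\cos\theta}=(1-\zeta/C)/ip$ by differentiation in $\zeta$. In particular,
\[
\av{d^2}=\frac{\zeta}{C^3},\qquad
\sum_j\av{du_j}^2=-\frac{p^2}{C^6},\qquad
\sum_j\av{du_j^2}=\frac{C-\zeta}{C^3(C+\zeta)}-\frac{3p^2}{2C^5}.
\]
Substitution into Eq.~(\ref{main}) yields
\begin{subequations}
\label{B}
\begin{gather}
X=-\frac{\tau}{2\pi}\int p\,dp\,\frac{A\,(C-1/\tau)}{C-1/\tau-A\w}\,
\big(B_1\cos^2\delta+B_2\big),
\\
B_1=\frac{2\kappa^2(C-\zeta)(2C+\zeta)}{C^3(C+\zeta)},\qquad
B_2=\frac{\kappa^2}{\tau}\left[\frac{3p^2}{2C^5}-\frac{C-\zeta}{C^3(C+\zeta)}\right]
+\frac{\kappa^3p^2}{\tau^2C^6}.
\end{gather}
\end{subequations}
With $p^2=(C-\zeta)(C+\zeta)$ one checks that $B_1+B_2$ is exactly the form
factor $B_{xx}$ of Ref.~\cite{zna2} at imaginary frequency. The Born result
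$\delta\sigma_{\rm B}$ of that paper is thus recovered at $\delta\to0$. For other
phase shifts, at the same $\tau$ and for all $T\tau$ and $E_z\tau$,
\begin{equation}
\delta\sigma=\cos^2\!\delta\;\delta\sigma_{\rm B}+\sin^2\!\delta\;\delta\sigma_{\rm U},
\label{mix}
\end{equation}
where $\delta\sigma_{\rm U}$ is the correction for unitary scatterers,
calculated from $B_2$ alone.

In the ballistic limit $T\tau\gg1$ the term proportional to $\tau$ comes
entirely from $B_1$. Up to terms of order $\tau^0$,
\begin{equation}
\Delta\sigma=\frac{e^2}{\pi}\,\cos^2\!\delta\;\frac{2F_0^\sigma}{1+F_0^\sigma}\,
T\tau\,K_b\!\left(\frac{E_z}{2T},F_0^\sigma\right),
\label{balpoint}
\end{equation}
where $K_b$ is the scaling function of Ref.~\cite{zna2}. An explicit form of
it follows from Eqs.~(\ref{balH}) and (\ref{r0}) below.

At $\delta=\pi/2$ the term (\ref{balpoint}) vanishes, and the leading ballistic
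correction comes from the first term of $B_2$ with $\kappa=1$ and $\zeta=z$. The
substitution $t=z/C$ gives
\begin{equation}
X=-\frac{A}{2\pi}\int_0^1\frac{\mu(t)\,dt}{z-A\w t},\qquad
\mu(t)=\frac32(1-t^2)-\frac{1-t}{1+t}.
\label{mu}
\end{equation}
Inserting this into Eq.~(\ref{main}), we obtain for unitary scatterers at
$T\tau\gg1$
\begin{gather}
\delta\sigma(0,T)=-\frac{e^2}{2\pi^2}\big[c(1)+3c(A_0^\sigma)\big]\ln\frac{E_F}{T},
\qquad c(A)=\frac A2\int_0^1\frac{\mu(t)\,dt}{1-At},
\label{logT}\\
\Delta\sigma=\frac{e^2A_0^\sigma}{2\pi^2}\int_0^1\frac{\mu(t)\,dt}{1-A_0^\sigma t}\;
G\!\left(\frac{E_z^*}{2\pi T(1-A_0^\sigma t)}\right),\qquad
G(y)=\sum_{n=1}^\infty\frac{y^2(3n^2+y^2)}{n(n^2+y^2)^2}.
\label{logH}
\end{gather}
The singlet coefficient is $c(1)=\frac98-\frac12\ln2$. The
magneto-conductivity is independent of $\tau$, and it has the sign of
$F_0^\sigma$ because $\mu$ and $G$ are non-negative. It grows as $(E_z/T)^2$ in
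weak fields and as $(e^2/\pi^2)\,c(A_0^\sigma)\ln(E_z/T)$ in strong fields. The
corresponding Born laws are $\tau E_z^2/T$ and $\tau E_z$.

We now allow arbitrary $\delta_m$ and $F_l$. In the diffusive limit
$T\tau,E_z^*\tau\ll1$, the singular part of $D$ is its isotropic component
$1/y$, with $y=z+v\ell q^2/2$. Then
$K\simeq\av K(1-i\ell{\bf q}\cdot{\bf n})$ and
$\av{V_jK}=2\av{n_jK}/\tau=-ivq_j\av K$. The second term of $M$ becomes
$-v^2q^2/y$, and the term $\Gamma$ is smaller by the factor $y\tau$. With
$U\simeq A_0y/(y-A_0\w)$ and $t=z/y$ we again arrive at
Eqs.~(\ref{mu})--(\ref{logH}), now with $\mu=2(1-t)$. This is the known
diffusive result \cite{aa,zna2}. It does not depend on the impurity strength or
on the higher Landau harmonics.

In the ballistic limit $T\gg\max_l\gamma_l$ we set $M=\Gamma$ and drop
$\hat\gamma$ from $D$. The matrix elements of $D$ are then
\[
D_{ll'}=\frac{(-i\rho)^{|l-l'|}}{C},\qquad C=\sqrt{z^2+p^2},\qquad
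\rho=\frac{p}{C+z}.
\]
For large $|l|$, $\Gamma_l$ equals a constant $\Gamma_\infty$. Since
$\sum_l(-\rho^2)^{|l|}=z/C$,
\[
\tr(\Gamma DAD)=\frac1{C^2}\sum_{l,l'}(\Gamma_l-\Gamma_\infty)A_{l'}
(-\rho^2)^{|l-l'|}+\frac{z\,\Gamma_\infty}{C^3}\sum_lA_l .
\]
At large $p$ we have $\rho\to1$. Moreover, $U-A$ is a finite matrix of order $1/p$,
and the elements of $D\Gamma D$ are of order $1/p^2$. Therefore, to all orders in
the interaction,
\begin{equation}
\tr(\Gamma DUD)=-\frac{4\Phi A(\pi)}{\tau p^2}+O(p^{-3}),\qquad
\Phi=-\frac\tau4\sum_l(-1)^l(\Gamma_l-\Gamma_\infty).
\label{tail}
\end{equation}
The trace is homogeneous of degree $-2$ in $(\w,z,p)$. Cutting off the
integral at $p=\Lambda$, we get
\begin{subequations}
\label{Xbal}
\begin{gather}
X=-\frac{2\tau}{\pi}\left[\Phi A(\pi)\ln\frac\Lambda z+r\Big(\frac\w z\Big)\right],
\\
r(s)=-\lim_{\Lambda\to\infty}\left[\Phi A(\pi)\ln\Lambda
+\frac\tau4\int_0^\Lambda p\,dp\,\tr(\Gamma DUD)\Big|_{z=1,\ \w=s}\right].
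\end{gather}
\end{subequations}
The last integral is elementary, because its integrand is rational in $\rho$.

The factor $\Phi$ can be found in closed form. Let
$b=\sum_m(-1)^m(e^{2i\delta_m}-1)$ be the amplitude of backscattering by the
impurity. Summing Eq.~(\ref{Gamma}) over $l$ gives
\begin{equation}
\Phi=-\frac\tau8\sum_m(-1)^m\eta_m\,{\rm Im}\big(e^{2i\delta_m}b^*\big).
\label{Phi0}
\end{equation}
Define $x_m=(-1)^m\sin(\delta_m-\delta_{m+1})\,e^{i(\delta_m+\delta_{m+1})}$, so that
$x_{-1-m}=x_m$. Summation by parts gives $b=2i\sum_{m\ge0}x_m$ and
$\sum_m(-1)^m\eta_me^{2i\delta_m}=16\lambda\sum_{m\ge0}x_m(1-|x_m|^2)$. Also
$1/\tau=4\lambda\sum_{m\ge0}|x_m|^2$. Hence
\begin{equation}
\Phi=\frac{{\rm Re}\,\Big[\sum_{m\ge0}x_m\big(1-|x_m|^2\big)\ \sum_{l\ge0}x_l^*\Big]}
{\sum_{m\ge0}|x_m|^2}.
\label{Phi}
\end{equation}
For point impurities $\Phi=\cos^2\delta$. For weak impurities the factors
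$1-|x_m|^2$ drop out, and $\Phi=\tau\lambda|b|^2$ is the ratio of the
backscattering rate to the transport rate, as expected from
Refs.~\cite{zna1,gm}.

Equations (\ref{main}) and (\ref{Xbal}) now give the general ballistic
magneto-conductivity,
\begin{equation}
\Delta\sigma=\frac{2e^2}{\pi}\,T\tau\left\{\Phi A^\sigma(\pi)
\left[\frac{E_z^*}{2T}\coth\frac{E_z^*}{2T}-1\right]
+2\sum_{\w=2\pi Tn>0}\w\frac{\partial}{\partial\w}\,
{\rm Re}\,r\Big(\frac{\w}{\w+iE_z^*}\Big)\right\},
\label{balH}
\end{equation}
with $r$ taken in the triplet channel. For point impurities and a single
harmonic $A$, integration of $B_1$ by partial fractions gives, up to a constant,
\begin{equation}
r(s)=A\cos^2\!\delta\left[\frac{\ln(1-As)}{2As}
-\frac{As}{1+As}\ln\frac{1-As}{2}\right].
\label{r0}
\end{equation}

In general, $r$ is analytic at $s=0$, because $\|D\|\le1$ at $z=1$. It is also
analytic at the arguments that occur in Eq.~(\ref{balH}), because
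$D^{-1}-\w A$ has the positive Hermitian part $\w/(1+F)$. The summand in
Eq.~(\ref{balH}) is therefore a smooth function of $\w/E_z^*$. It vanishes at
$\w=0$ and decays as $\w^{-2}$, since $r$ is real near $s=1$ on the real axis. By
the Euler--Maclaurin formula, this sum contributes no term linear in $T$ to
$\Delta\sigma$ when $T\ll E_z$. Finally, each channel with $z=\w$ contributes
$(e^2/\pi)T\tau\Phi A(\pi)$ to $\delta\sigma$. We conclude that
\begin{equation}
\frac{\partial\sigma}{\partial T}=\frac{e^2\tau}{\pi}\,\Phi\times
\begin{cases}
A^\rho(\pi)+3A^\sigma(\pi),& E_z\ll T,\\
A^\rho(\pi)+A^\sigma(\pi),& T\ll E_z\ll E_F .
\end{cases}
\label{slopes}
\end{equation}

At $E_z\sim E_F$ the system is a two-component Fermi liquid whose parameters
depend on the polarization \cite{znaf}. We assume that each occupied spin band
$s$ is degenerate and has $k_{Fs}\ell_s\gg1$. Only the two spin-diagonal
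channels remain soft. Equation (\ref{W4}) holds for each spin separately, with
its own $\nu_s$, $v_s$ and phase shifts. Thus Eq.~(\ref{main}) remains valid
with $\ell^2M$ and $D$ diagonal in $s$, and with the $2\times2$ matrices
$A_l=F_l(1+F_l)^{-1}$. Here $F_{ss'}$ is the quasiparticle interaction multiplied
by $\sqrt{\nu_s\nu_{s'}}$. The tail (\ref{tail}) involves only the diagonal
elements of $A$, and the trace is still homogeneous in $(\w,q)$. The term linear
in $T$ in the ballistic regime is therefore
\begin{equation}
\delta\sigma=\frac{e^2T}{\pi}\sum_{s}\tau_s\Phi_sA_{ss}(\pi),
\label{pol}
\end{equation}
where the sum runs over the occupied bands.

\medskip
{\em Discussion} -- The factor $\Phi$ can be checked independently of
Eq.~(\ref{W}), by applying the picture of scattering on Friedel
oscillations \cite{rag,zna1} to exact partial waves. Take spinless electrons with
a weak interaction $V_0(q)$, so that $A(\pi)=\nu[V_0(0)-V_0(2k_F)]$. Far from an
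impurity the radial functions obey
$R_m^2=[1+(-1)^m\sin(2kr+2\delta_m)]/\pi kr$. Summation over occupied states
gives the density modulation
\[
\delta n=-\frac{{\rm Re}\,(b\,e^{2ik_Fr})}{4\pi^2r^2}\,\frac{\xi}{\sinh\xi},
\qquad \xi=\frac{2\pi Tr}{v}.
\]
The Hartree--Fock potential $-A(\pi)\delta n/\nu$ changes the phase shifts by
$\Delta\delta_m=2\pi^2A(\pi)\int r\,dr\,\delta n\,R_m^2$. Thermal averaging over $k$
supplies a second factor $\xi/\sinh\xi$. Since
$\int_0^\infty(\sinh^{-2}\xi-\xi^{-2})\,d\xi=-1$, the part linear in $T$ is
\[
\Delta\delta_m=\frac{A(\pi)T}{2k_Fv}\,(-1)^m\,{\rm Im}\big(e^{2i\delta_m}b^*\big).
\]
The conductivity changes by $-\sigma_D\tau\sum_m\eta_m\Delta\delta_m$, with
$\sigma_D=e^2k_F\ell/4\pi$. By Eq.~(\ref{Phi0}) this equals
$(e^2/\pi)T\tau\Phi A(\pi)$, in agreement with Eq.~(\ref{pol}) for all phase
shifts.

This argument also explains the factor $\cos^2\delta$. In the ballistic regime
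the interaction acts by shifting the phases, and at $\delta=\pi/2$ the transport
cross section is stationary with respect to all of them. The weight $1-|x_m|^2$
in Eq.~(\ref{Phi}) is the counterpart of the transmission factor in one
dimension \cite{ygm}. In two dimensions different partial waves interfere, so
$\Phi$ can even be negative. If $\delta_0=\delta$ and
$\delta_{\pm1}=\delta_{\pm2}=\beta$, Eq.~(\ref{Phi}) gives
\[
\Phi=\frac{\sin^2\!\delta\,\cos\beta\,\cos(\delta-\beta)\cos(\delta-2\beta)}
{\sin^2(\delta-\beta)+\sin^2\beta},
\]
which is small but negative at $\delta=-\pi/6$, $\beta=\pi/4$. A negative $\Phi$ is
impossible in the Born approximation.

There are three consequences for the analysis of experiments. First, the slope in
the fully polarized liquid is not universal. Even in the model of
Ref.~\cite{zna2} it equals $(e^2\tau/\pi)\cos^2\delta$. Second, fits to the Born
formulas give inconsistent interaction constants. In that model the zero-field
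slope yields $A_{\rm fit}=\Phi A_0^\sigma-(1-\Phi)/3$, whereas the change of the
slope with the field yields $A_{\rm fit}=\Phi A_0^\sigma$. A mismatch between fits
to the field and temperature dependences was reported in Ref.~\cite{vit}; we have
not examined whether it has this origin. Third, the ratio of the two slopes in
Eq.~(\ref{slopes}) does not depend on the impurities. It measures
$A^\sigma(\pi)/A^\rho(\pi)$ directly.

The theory does not cover narrow resonances, magnetic impurities or the vicinity
of the Stoner instability. It also omits the slow logarithmic renormalization of
$A(\pi)$ by the Cooper channel \cite{cm}, and the regular dependence of the Drude
conductivity on $E_z/E_F$ and $T/E_F$. The latter adds a term of order
$e^2T^2\tau/E_F$, so the logarithm (\ref{logT}) dominates the temperature
dependence for $1/\tau\ll T\ll\sqrt{E_F/\tau}$. At partial polarization with
unequal mobilities, the classical spin drag, which is quadratic in $T$, must be
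added to Eq.~(\ref{pol}).

\begin{thebibliography}{99}
\bibitem{zna1} G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B
{\bf 64}, 214204 (2001).
\bibitem{zna2} G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B
{\bf 65}, 020201(R) (2001); arXiv:cond-mat/0109531.
\bibitem{aa} B. L. Altshuler and A. G. Aronov, in {\em Electron-Electron
Interactions in Disordered Systems}, edited by A. L. Efros and M. Pollak
(North-Holland, Amsterdam, 1985); P. A. Lee and T. V. Ramakrishnan, Phys. Rev. B
{\bf 26}, 4009 (1982).
\bibitem{gd} A. Gold and V. T. Dolgopolov, Phys. Rev. B {\bf 33}, 1076 (1986).
\bibitem{gm} I. V. Gornyi and A. D. Mirlin, Phys. Rev. B {\bf 69}, 045313 (2004).
\bibitem{ca} G. Catelani and I. L. Aleiner, arXiv:cond-mat/0405333;
G. Catelani, arXiv:cond-mat/0610344.
\bibitem{vit} S. A. Vitkalov {\em et al.}, arXiv:cond-mat/0204566.
\bibitem{kli} N. N. Klimov {\em et al.}, arXiv:0809.2750.
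\bibitem{recent} T. Kiliptari, V. I. Yudson, and D. L. Maslov,
arXiv:2605.21774; S. V. Kravchenko, V. M. Pudalov, and A. A. Shashkin,
arXiv:2611.08677.
\bibitem{disk} N. L. Foulk and M. E. Raikh, arXiv:2007.05920.
\bibitem{antidot} M. Schneider, G. Schwiete, and P. W. Brouwer,
arXiv:1211.1843; see also P. W. Brouwer and J. N. Kupferschmidt, arXiv:0712.1055.
\bibitem{ygm} D. Yue, L. I. Glazman, and K. A. Matveev, Phys. Rev. B {\bf 49},
1966 (1994); D. S. Golubev and A. D. Zaikin, Phys. Rev. Lett. {\bf 86}, 4887
(2001); A. Levy Yeyati {\em et al.}, Phys. Rev. Lett. {\bf 87}, 046802 (2001).
\bibitem{sr} J. W. Serene and D. Rainer, Phys. Rep. {\bf 101}, 221 (1983);
E. V. Thuneberg, J. Kurkij\"arvi, and D. Rainer, Phys. Rev. B {\bf 29}, 3913
(1984).
\bibitem{ric} N. Schopohl, arXiv:cond-mat/9804064; P. Virtanen, A. Vargunin,
and M. Silaev, arXiv:1909.00992.
\bibitem{znaf} G. Zala, B. N. Narozhny, I. L. Aleiner, and V. I. Fal'ko,
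Phys. Rev. B {\bf 69}, 075306 (2004).
\bibitem{rag} A. M. Rudin, I. L. Aleiner, and L. I. Glazman, Phys. Rev. B
{\bf 55}, 9322 (1997).
\bibitem{cm} A. V. Chubukov and D. L. Maslov, arXiv:0704.3457.
\end{thebibliography}

\end{document}
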